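\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin=2.7cm,hmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\e{\varepsilon}
\def\F{\mathcal F}
\def\U{\mathfrak U}
\def\W{\mathcal W}
\def\B{\mathcal B}
\def\LL{\mathcal L}
\def\TT{\mathcal T}
\def\dd{\,{\rm d}}
\def\Wlip{W^{1,\infty}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Hypothesis}{Hypothesis}
\renewcommand{\theHypothesis}{\Alph{Hypothesis}}

\begin{document}

\title[Stochastic Camassa--Holm type equations]{Well-posedness up to the critical regularity for stochastic Camassa--Holm type equations}
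\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Camassa--Holm equation on the line driven by nonlinear It\^o noise. We prove well-posedness in the sense of Hadamard in every Besov space $B^s_{2,r}$, $r<\infty$, that embeds into $\Wlip$. This covers $H^s$ for $s>3/2$ and the critical space $B^{3/2}_{2,1}$. No moment of the initial datum is required, and the solution depends continuously on it, in probability and in the norm of the datum, up to the maximal time. We then show that the result is sharp in three respects. For every admissible noise the solution map is nowhere uniformly continuous. For a linear noise it is not almost surely continuous. Uniqueness can fail if the noise is only Lipschitz in the spaces $H^\theta$ with $\theta>s-1$. Finally, we give a noise that makes the problem globally well-posed in $H^s$ for all $s>3/2$.
\end{abstract}

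\maketitle

\section{Introduction and main results}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
{\rm d}u+\B(u)\dd t=h(t,u)\dd\W,\qquad u(0)=u_0,\qquad x\in\R,\ t>0,
\end{equation}
where $\W$ is a cylindrical Wiener process, $k\ge1$ is an integer, $\B(u):=u^ku_x+F(u)$, and
\[
F(u):=(1-\partial_x^2)^{-1}\Big[\partial_x\Big(u^{k+1}+\frac{2k-1}{2}u^{k-1}u_x^2\Big)+\frac{k-1}{2}u^{k-2}u_x^3\Big].
\]
The last term is absent for $k=1$.

Without noise, \eqref{eq} is the Camassa--Holm (CH) equation \cite{FF,CH} for $k=1$ and the Novikov equation \cite{Nov} for $k=2$; see \cite{HH} for general $k$. The CH equation is locally well-posed in $H^s$ for $s>3/2$ and in the critical Besov space $B^{3/2}_{2,1}$ \cite{D1,D2}. It is ill-posed in $B^{3/2}_{2,r}$ for $r>1$ \cite{GLMY}. Its solution map is not uniformly continuous \cite{HK}, even on small balls \cite{Inci,LiYZ}.

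For nonlinear noise, pathwise solutions in $H^s$, $s>3/2$, were constructed on the torus in \cite{T18,RT} and on the line by Miao, Rohde and Tang \cite{MRT}. The paper \cite{MRT} is our starting point. It also proves a form of continuous dependence for data in $L^\infty(\Omega;H^s)$, and it leaves open the case of data in $L^2(\Omega;H^s)$. More recently, Luo, Yin and Zheng \cite{LYZ} obtained almost sure continuity in $H^s$ for the periodic CH equation with the noise $\beta u\dd W$, $\beta\in\R$, which can be removed by a change of variables. For Euler equations with general noise, Karlsen, Tang and Wang \cite{KTW} prove continuity in probability in a norm weaker than that of the data. Smoother solutions of the CH equation with pseudo-differential noise are studied in \cite{APT}. To our knowledge, non-uniform dependence under nonlinear noise has been obtained only as one branch of an alternative \cite{RT,T23,AMT,MRT}.

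We address the following questions.
\begin{itemize}
\item Is \eqref{eq} well-posed down to the critical regularity, with continuous dependence for arbitrary random data and on the whole lifespan?
\item Can this continuity be made uniform, or almost sure?
\item In which norm does the noise have to be Lipschitz?
\item Can noise prevent blow-up in $H^s$ for every $s>3/2$?
\end{itemize}
They are answered in Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}, respectively.

\subsection{Notations}
We fix a probability space $(\Omega,\F,\p)$ with a complete right-continuous filtration $\{\F_t\}$, and a cylindrical Wiener process $\W=\sum_mW_me_m$ on a separable Hilbert space $\U$. If $\U=\R$, we write $W$ for $\W$. The space of Hilbert--Schmidt operators from $\U$ to a Hilbert space $H$ is denoted by $\LL_2(H)$. We set $\inf\emptyset=\infty$.

Let $\chi:\R\to[0,1]$ be smooth and even, with $\chi=1$ on $[-1,1]$ and $\chi(\xi)=0$ for $|\xi|\ge3/2$. Let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$ for $j\ge0$, let $S_j=0$ for $j<0$, and put $\Delta_j:=S_j-S_{j-1}$. Throughout the paper,
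\begin{equation}\label{range}
X:=B^s_{2,r}(\R),\qquad\text{where either}\quad s>\tfrac32,\ 1\le r<\infty,\quad\text{or}\quad s=\tfrac32,\ r=1.
\end{equation}
Its norm is
\[
\|u\|_X:=\|(a_j(u))_{j\ge0}\|_{\ell^r},\qquad a_j(u):=2^{js}\|\Delta_ju\|_{L^2}.
\]
The pairs in \eqref{range} are exactly those with $r<\infty$ for which $B^s_{2,r}\hookrightarrow\Wlip$. We have $X\hookrightarrow H^{3/2}$, and $u,u_x$ are continuous and vanish at infinity for $u\in X$; see \cite[Chapter 2]{BCD}. On $H^\theta$ we use the equivalent Hilbert norm $\|u\|_{H^\theta}^2=\sum_j2^{2j\theta}\|\Delta_ju\|_{L^2}^2$, so that $H^s=B^s_{2,2}$.

Constants $C$, and those implicit in $\lesssim$, are deterministic and depend only on the fixed parameters. A constant $C_N$ may also depend on the radius $N$ and on the function $g$ below. For an $X$-valued path $u$ we write
\[
\tau_N[u]:=\inf\{t\ge0:\|u(t)\|_X\ge N\}.
\]

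\subsection{Definitions and assumptions}
We always assume that $h:[0,\infty)\times X\to\LL_2(L^2)$ is Borel, and that it is bounded on bounded subsets of $X$, uniformly in $t$. Initial data are $\F_0$-measurable $X$-valued random variables. No integrability is imposed on them.

\begin{Definition}\label{Def}
\begin{enumerate}[label={\bf(\arabic*)}]
\item Let $\tau$ be a stopping time. The pair $(u,\tau)$ is a solution to \eqref{eq} if $u(\cdot\wedge\tau)$ is a continuous adapted $X$-valued process and, almost surely,
\[
u(t\wedge\tau)=u_0-\int_0^{t\wedge\tau}\B(u)\dd t'+\int_0^{t\wedge\tau}h(t',u)\dd\W\quad\text{in }L^2,\qquad t\ge0.
\]
It is a local solution if $\tau>0$ almost surely.
\item The pair $(u,\tau^*)$ is a maximal solution if $\tau^*>0$ is a stopping time, $u\in C([0,\tau^*);X)$ is adapted, $\limsup_{t\uparrow\tau^*}\|u(t)\|_X=\infty$ on $\{\tau^*<\infty\}$, and $(u,\tau_N[u])$ is a solution for every $N$.
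\end{enumerate}
\end{Definition}

Our main assumption consists of a growth bound in one strong norm and a Lipschitz bound in one weak norm.

\begin{Hypothesis}\label{HA}
There are $s_1>s$, a number $\sigma\ge1/2$ with $X\hookrightarrow H^{\sigma+1}$, and a non-decreasing function $g$, such that for all $t\ge0$ and all $u,v$ with $\|u\|_X,\|v\|_X\le N$:
\begin{enumerate}[label={\bf A(\arabic*)}]
\item\label{A1} $\|h(t,u)\|_{\LL_2(H^{s_1})}\le g(N)(1+\|u\|_{H^{s_1}})$ if $u\in H^{s_1}$;
\item\label{A2} $\|h(t,u)-h(t,v)\|_{\LL_2(H^\sigma)}\le g(N)\|u-v\|_{H^\sigma}$.
\end{enumerate}
\end{Hypothesis}

For $X=H^s$ the condition on $\sigma$ reads $1/2\le\sigma\le s-1$. The next assumption is used only for the blow-up criterion.

\begin{Hypothesis}\label{HB}
One of the following holds.
\begin{enumerate}[label={\bf B(\arabic*)}]
\item\label{B1} $X=H^s$, and $\|h(t,u)\|_{\LL_2(H^s)}\le f(\|u\|_{\Wlip})(1+\|u\|_{H^s})$ for a non-decreasing function $f$.
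\item\label{B2} \ref{A1} and \ref{A2} hold for all $u,v\in X$ with $\|u\|_{\Wlip},\|v\|_{\Wlip}\le N$.
\end{enumerate}
\end{Hypothesis}

\begin{Remark}\label{Rhyp}
Hypothesis 1 of \cite{MRT} has three parts. Part ${\bf H_1(1)}$ is the bound in \ref{B1} in every $H^\theta$ with $\theta>3/2$. Part ${\bf H_1(2)}$ says that $h$ is Lipschitz on bounded subsets of each of these spaces. Part ${\bf H_1(3)}$ says that $h$ is $H^\theta$-Lipschitz on bounded subsets of $H^{\theta+1}$ for $1/2<\theta\le3/2$.

If $s>3/2$, then ${\bf H_1(1)}$ and ${\bf H_1(3)}$ imply Hypothesis \ref{HA}, with $s_1=s+1$ and $1/2<\sigma<\min\{s-1,3/2\}$. So ${\bf H_1(2)}$ is not needed. If $s>5/2$, one can instead drop ${\bf H_1(3)}$ and use ${\bf H_1(2)}$ with $3/2<\sigma<s-1$.

An example that is admissible in all the spaces \eqref{range} is $h(u)e_m=\phi_mP(u)$, where $P$ is a polynomial and $\sum_m\|\phi_m\|_{H^{s+1}}^2<\infty$. It satisfies Hypothesis \ref{HA} with $\sigma=1/2$, and it satisfies \ref{B2}.
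\end{Remark}

\subsection{Main results and remarks}

\begin{Theorem}[Well-posedness]\label{T1}
Let $k\ge1$, let $X$ be as in \eqref{range}, and let Hypothesis {\rm\ref{HA}} hold.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{T1a} $($Existence and uniqueness$)$ For every initial datum $u_0$, problem \eqref{eq} has a maximal solution $(u,\tau^*)$. Every solution with datum $u_0$ is a restriction of it.
\item\label{T1b} $($Lifespan and blow-up criterion$)$ For every $M>0$ there are $N>M$ and $C_1>0$, independent of $u_0$, such that
\begin{equation}\label{life}
\p\{\|u_0\|_X\le M,\ \tau_N[u]\le t\}\le C_1{\rm e}^{-1/(C_1t)},\qquad t>0.
\end{equation}
If Hypothesis {\rm\ref{HB}} holds too, then $\limsup_{t\uparrow\tau^*}\|u(t)\|_{\Wlip}=\infty$ almost surely on $\{\tau^*<\infty\}$.
\item\label{T1c} $($Continuous dependence$)$ Let $u_{0,n}\to u_0$ in $X$ in probability, and let $(u_n,\tau_n^*)$ be the corresponding maximal solutions. For every random time $\tau$ with $0\le\tau<\tau^*$ almost surely and every $\e>0$,
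\begin{equation}\label{cont}
\lim_{n\to\infty}\p\Big\{\tau_n^*>\tau,\ \sup_{t\in[0,\tau]}\|u_n(t)-u(t)\|_X\le\e\Big\}=1.
\end{equation}
Suppose in addition that $\tau$ is a positive stopping time and that $\E\|u_{0,n}-u_0\|_X^p\to0$ for some $p\in[1,\infty)$. Then there are stopping times $0<\xi_n\le\tau$ with $\xi_n<\tau_n^*$ such that
\begin{equation}\label{contp}
\p\{\xi_n=\tau\}\to1,\qquad\E\sup_{t\in[0,\xi_n]}\|u_n(t)-u(t)\|_X^p\to0.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}
We compare this with \cite[Theorem 1.1]{MRT} and comment on the proof.
\begin{enumerate}[label={\bf(\arabic*)}]
\item That theorem concerns $X=H^s$, $s>3/2$. Its stability statement requires data that are close in $L^\infty(\Omega;H^s)$. It holds up to a stopping time that depends on both data, and the statement allows this time to shrink to zero as the data approach each other. In \eqref{cont} the time is chosen in advance, anywhere below $\tau^*$. The case $p=2$ of \eqref{contp} answers the question in \cite[Remark 1.2]{MRT}, and \eqref{life} supplies the lifespan estimate that is noted there to be missing.
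\item At $s=3/2$ the condition $r=1$ cannot be relaxed for $k=1,2$, since $h=0$ is admissible \cite{GLMY}. We do not claim that the lower bound $\sigma\ge1/2$ is optimal. Peakons lie outside all the spaces \eqref{range} and are not covered.
\item The proof uses Tao's frequency envelopes \cite{Tao}; see also \cite{IT}. The principle that a tame bound and a weak Lipschitz bound control envelopes is taken from Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. We apply it to the noise coefficient. We also arrange that each entry of the envelope comes from a Hilbert norm, so that It\^o's formula is available although $X$ need not be a Hilbert space. The logarithmic loss at the endpoint goes back to Danchin \cite{D2}. The passage to the limit is a variant of \cite[Lemma 5.1]{GZ}.
\end{enumerate}
\end{Remark}

The continuity in Theorem \ref{T1} can be made neither uniform nor almost sure.

\begin{Theorem}[Instability]\label{T2}
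Let $k\ge1$ and let $X$ be as in \eqref{range}.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{T2a} $($Nowhere uniform continuity$)$ Let $h$ satisfy Hypothesis {\rm\ref{HA}}, let $u_0$ be any initial datum, and let $\rho>0$. There are times $t_n\to0$ and deterministic $\phi_n,\tilde\phi_n\in X$ with
\[
\|\phi_n\|_X,\ \|\tilde\phi_n\|_X\le\rho,\qquad\|\phi_n-\tilde\phi_n\|_X\to0,
\]
such that the maximal solutions $(u_n,\tau_n^*)$ and $(\tilde u_n,\tilde\tau_n^*)$ with data $u_0+\phi_n$ and $u_0+\tilde\phi_n$ satisfy
\[
\lim_{n\to\infty}\p\big\{t_n<\tau_n^*\wedge\tilde\tau_n^*,\ \|u_n(t_n)-\tilde u_n(t_n)\|_X\ge\rho/8\big\}=1.
\]
\item\label{T2b} $($No almost sure continuity$)$ Let $\kappa\in C_c^\infty(\R)$ satisfy $\sum_{m\in\Z}\kappa^2(\cdot-m)=1$. The linear noise
\[
h(u)\dd\W=\sum_{m\in\Z}\kappa(\cdot-m)u\dd W_m
\]
satisfies Hypothesis {\rm\ref{HA}}. There are deterministic data $u_{0,n}\to0$ in $X$ whose solutions satisfy, almost surely, $\liminf_{n\to\infty}\tau_R[u_n]=0$ for every $R>0$.
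\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}[label={\bf(\arabic*)}]
\item Theorem 1.2 of \cite{MRT} assumes $s>5/2$ and a noise that is exponentially small near $u=0$. It asserts that either the exiting times of the zero solution are not strongly stable, or the solution map is not uniformly continuous. Strong stability means that the exiting times converge whenever the data converge in all $H^{s'}$ with $s'<s$. The first branch in fact always holds: data of $H^s$-norm $2R$ can tend to zero in all these spaces, and they leave the ball of radius $R$ at time $0$. So the alternative does not decide the second branch. Part \ref{T2a} proves the loss of uniform continuity directly, near every datum and without smallness of the noise. As in the deterministic work \cite{Inci}, we move a concentrated bump by a small change of velocity.
\item Part \ref{T2b} is in the spirit of Skorokhod's linear equations without a stochastic flow \cite{Sk}. It shows that the almost sure continuity of \cite{LYZ} does not extend to general noise on the line. It also shows that exiting times need not be stable in the almost sure sense of \cite[Definition 1.2]{MRT}. By Remark \ref{Rexit} they are stable in probability, for all but countably many radii.
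\end{enumerate}
\end{Remark}

Next we show that the upper bound on $\sigma$ in Hypothesis \ref{HA} is sharp.

\begin{Theorem}[Noise destroys uniqueness]\label{T3}
Let $k\ge1$, let $X$ be as in \eqref{range}, and let $\U=\R$. There are $v_0\in X$ and a Borel map $h:[0,\infty)\times L^2\to L^2$ with
\begin{align}
\|h(t,u)\|_{H^\theta}&\le\|u\|_{H^\theta}&&\text{for all }\theta\ge0,\label{nu1}\\
\|h(t,u)-h(t,u')\|_{H^\theta}&\le C_\theta(1+\|u\|_{H^\theta})\|u-u'\|_{H^\theta}&&\text{for all }\theta>s-1,\label{nu2}
\end{align}
such that on every stochastic basis \eqref{eq} has two local solutions with datum $v_0$ which, almost surely, differ at arbitrarily small times.
\end{Theorem}

\begin{Remark}
For $3/2<s\le5/2$ this noise satisfies ${\bf H_1(1)}$ and ${\bf H_1(2)}$, with constants depending on the Sobolev index. Together with Remark \ref{Rhyp}, this shows that ${\bf H_1(3)}$ can be deleted from \cite[Theorem 1.1]{MRT} if and only if $s>5/2$. The mechanism is related to the non-uniqueness for ${\rm d}x=y\dd t$, ${\rm d}y=|x|^\alpha\dd W$, $0<\alpha<1$, found by Gomez, Lee, Mueller, Neuman and Salins \cite{Gom}. We do not use their result; our two solutions are explicit in terms of a deterministic solution and of $W$.
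\end{Remark}

\begin{Theorem}[Noise prevents blow-up]\label{T4}
Let $k\ge1$, $s>3/2$, $\vartheta>k/2$ and $\U=\R$. Put
\[
h(u):=\beta(u)^\vartheta u,\qquad\beta(u):=\sup_{j\ge1}\big(\|S_ju\|_{\Wlip}+j^{-1}\big).
\]
Then Hypothesis {\rm\ref{HA}} holds with $X=H^s$, and $\tau^*=\infty$ almost surely for every initial datum. Consequently, if $u_{0,n}\to u_0$ in $H^s$ in probability, then $u_n\to u$ in $C([0,T];H^s)$ in probability for every $T>0$.
\end{Theorem}

\begin{Remark}
The Lyapunov argument is that of \cite[Theorem 1.3]{MRT}, which requires $s>5/2$. The obstacle to smaller $s$, pointed out in \cite[Remark 1.5]{MRT}, is to find a strong noise that is also Lipschitz in a weak norm. The functional $\beta$ does this: it is comparable to $1+\|u\|_{\Wlip}$, and it is $L^2$-Lipschitz on bounded subsets of $H^s$. Theorem \ref{T4} concerns this family only, not the whole class in \cite[Hypothesis 3]{MRT}.
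\end{Remark}

Section \ref{S2} contains the estimates for a truncated problem, and Section \ref{S3} derives Theorem \ref{T1} from them. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The Littlewood--Paley estimates and a Gr\"onwall lemma are proved in Appendix \ref{App}.

\section{Truncated version: Estimates and convergence}\label{S2}

In this section Hypothesis \ref{HA} holds. Put $\delta:=\min\{1/8,(s_1-s)/2\}$. For $j\ge0$ define
\begin{equation}\label{env}
[u]_j:=\sum_{l\ge0}2^{-2\delta|j-l|}a_l(u),\qquad
c_j(u):=\Big(2^{-2\delta j}+\sum_{l\ge0}2^{-2\delta|j-l|}a_l(u)^2\Big)^{1/2}.
\end{equation}
Then $a_j(u)\le[u]_j\lesssim c_j(u)$ and $a_j(u)\le c_j(u)$. Let $\TT_J(u):=\|(c_j(u))_{j\ge J}\|_{\ell^r}$. By Young's inequality there is $C_0\ge1$ such that
\begin{equation}\label{tail}
\|u\|_X\le\TT_0(u)\le C_0(1+\|u\|_X),\qquad|\TT_J(u)-\TT_J(v)|\le C_0\|u-v\|_X.
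\end{equation}
Since $r<\infty$, we have $\TT_J(u)\to0$ as $J\to\infty$ for each $u\in X$.

\subsection{The approximation scheme}
For $\nu\in\N$ let $\Pi_\nu$ be the Fourier projection onto $\{|\xi|\le2^\nu\}$, and let $\Pi_\infty=I$. These operators are contractions on $X$ and converge strongly to $I$. For $\nu\in\N\cup\{\infty\}$ consider
\begin{equation}\label{trunc}
{\rm d}u+\Pi_\nu\B(u)\dd t=\Pi_\nu h(t,u)\dd\W,\qquad u=\Pi_\nu u.
\end{equation}
The space $H^\sigma\cap L^\infty$ is an algebra, so $\B:X\to H^\sigma$ is Lipschitz on bounded sets. By \eqref{hblock} and $s-\sigma\ge1$ we therefore have, for $\|u\|_X\le N$ and $\nu\in\N$,
\begin{equation}\label{basic}
\|\B(u)\|_{H^\sigma}+\|h(t,u)\|_{\LL_2(H^\sigma)}+2^\nu\|(I-\Pi_\nu)h(t,u)\|_{\LL_2(H^\sigma)}\le C_N.
\end{equation}
In particular, solutions are It\^o processes in $H^\sigma$.

For finite $\nu$, \eqref{trunc} is an equation in the Hilbert space $\Pi_\nu L^2$, on which all Sobolev and Besov norms in use are equivalent. Its coefficients are bounded and Lipschitz on bounded sets, uniformly in $t$. By the standard theory \cite[Chapter 7]{DZ} and localization, it has a unique maximal solution for every datum in $\Pi_\nu L^2$.

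We call a solution $(u,\tau)$ \emph{$N$-bounded} if $\|u(t)\|_X\le N$ for $0<t\le\tau$. For example, $(u,\tau_N[u])$ is $N$-bounded. Nothing is required on the event $\{\tau=0\}\in\F_0$.

\subsection{Uniform estimates}
Let $\omega=(\omega_l)$ be one of the weights $\omega^j_l:=2^{-\delta|j-l|}$, $j\ge0$. If $X=H^s$, we also allow $\omega\equiv1$. Put $\|u\|_\omega^2:=\sum_l\omega_l^2a_l(u)^2$. This is a Hilbert norm dominated by $\|u\|_X$, and we use the same symbol for the associated Hilbert--Schmidt norm. Since $\omega_l\le2^{\delta|l-m|}\omega_m$, we have $\omega_l[u]_l\le\sum_m2^{-\delta|l-m|}\omega_ma_m(u)$. Young's inequality gives
\begin{equation}\label{schur}
\sum_l\omega_l^2[u]_l^2\lesssim\|u\|_\omega^2,
\end{equation}
with a constant independent of $j$.

\begin{Lemma}\label{Lito}
Let $(u,\tau)$ be an $N$-bounded solution to \eqref{trunc}. On $[0,\tau]$,
\[
{\rm d}\|u\|_\omega^2=\big(b_\omega+\|\Pi_\nu h(t,u)\|_\omega^2\big)\dd t+2\big(u,h(t,u)\dd\W\big)_\omega,\qquad|b_\omega|\le C\|u\|_{\Wlip}^k\|u\|_\omega^2.
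\]
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $\|\Delta_lu\|_{L^2}^2$. As $\Pi_\nu u=u$, the nonlinearity contributes $-2(\Delta_l\B(u),\Delta_lu)_{L^2}$. Write $\Delta_l\B(u)=u^k\partial_x\Delta_lu+R_l(u)$. Integration by parts and \eqref{Rblock} give
\[
2^{2ls}\big|(\Delta_l\B(u),\Delta_lu)_{L^2}\big|\lesssim\|u\|_{\Wlip}^k[u]_l^2.
\]
Multiply the identity for $\|\Delta_lu\|_{L^2}^2$ by $\omega_l^22^{2ls}$ and sum over $l$. By \eqref{schur} and \eqref{hblock}, the series of drifts is absolutely bounded by $C_N$, and so is $\|h(t,u)\|_\omega$. Hence the drifts and the stochastic integrals can be summed by dominated convergence. The bound on $b_\omega$ follows from \eqref{schur}.
\end{proof}

\begin{Proposition}\label{Penv}
There is $K=K(N)>0$ with the following property. For every $N$-bounded solution $(u,\tau)$ to \eqref{trunc}, every $j\ge0$ and every $t>0$, there is a random variable $G_j(t)$ such that
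\begin{equation}\label{envbound}
\sup_{t'\le t\wedge\tau}c_j(u(t'))\le c_j(u(0))G_j(t),\qquad\E[G_j(t)^p\,|\,\F_0]\le4{\rm e}^{(p+p^2)Kt}\quad(p>0).
\end{equation}
In particular, for all $J\ge0$ and $T>0$,
\begin{equation}\label{tailbound}
\E\Big[\sup_{t\le T\wedge\tau}\TT_J(u(t))^r\,\Big|\,\F_0\Big]\le4{\rm e}^{(r+r^2)KT}\TT_J(u(0))^r.
\end{equation}
\end{Proposition}

\begin{proof}
Let $Z:=c_j(u)^2=2^{-2\delta j}+\|u\|_{\omega^j}^2$. We have $\sum_l2^{-2\delta|j-l|}2^{-4\delta l}\lesssim2^{-2\delta j}$. So \eqref{hblock} and \eqref{schur} give $\|h(t,u)\|_{\omega^j}^2\lesssim g(N)^2Z$. By Lemma \ref{Lito}, the process $Z(\cdot\wedge\tau)$ satisfies the assumptions of Lemma \ref{Lgron} with a constant that depends only on $N$. This proves \eqref{envbound}. Taking $r$-th powers and summing over $j\ge J$ gives \eqref{tailbound}.
\end{proof}

\subsection{Convergence of approximate solutions}
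The next statement will give uniqueness, existence and continuous dependence.

\begin{Proposition}\label{Pstab}
Fix $N,T>0$. Let $\nu_n,\nu_n'\in\N\cup\{\infty\}$ tend to $\infty$. Let $(u_n,\zeta_n)$ and $(v_n,\zeta_n)$, with $\zeta_n\le T$, be $N$-bounded solutions to \eqref{trunc} with indices $\nu_n$ and $\nu_n'$. Suppose that $u_n(0)$ and $v_n(0)$ converge in $X$, in probability, to the same limit $u_0$. Then
\[
\sup_{t\le\zeta_n}\|u_n(t)-v_n(t)\|_X\to0\quad\text{in probability}.
\]
\end{Proposition}

\begin{proof}
There is nothing to prove on $\{\zeta_n=0\}$, so we work on $\{\zeta_n>0\}$. Let $w:=u_n-v_n$.

\textbf{Step 1: Convergence in $H^\sigma$.} Put $Z:=\|w\|_{H^\sigma}^2+2^{-\nu_n}+2^{-\nu_n'}+n^{-1}$. Since $\|w\|_{H^{\sigma+1}}\le C_N$, the bound \eqref{basic} gives
\[
\big|((I-\Pi_{\nu_n})\B(u_n),w)_{H^\sigma}\big|=\big|(\B(u_n),(I-\Pi_{\nu_n})w)_{H^\sigma}\big|\le C_N2^{-\nu_n},
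\]
and likewise for $v_n$. By \ref{A2} and \eqref{basic},
\[
\|\Pi_{\nu_n}h(t,u_n)-\Pi_{\nu_n'}h(t,v_n)\|_{\LL_2(H^\sigma)}^2\le C_NZ.
\]
It\^o's formula in $H^\sigma$ and Lemma \ref{Ldiff} now show that ${\rm d}Z=b\dd t+{\rm d}M$ on $[0,\zeta_n]$, where $M$ is a continuous local martingale and
\[
b\le KZ\log({\rm e}+1/Z),\qquad{\rm d}\langle M\rangle\le KZ^2\dd t,\qquad K=K(N).
\]
As $Z\le C_N$, there is a constant $L=L(N)$ such that $Y:=\log(L/Z)\ge\log({\rm e}+1/Z)$. It\^o's formula gives ${\rm d}Y\ge-KY\dd t-Z^{-1}{\rm d}M$, and hence
\[
{\rm e}^{Kt}Y(t)\ge Y(0)-\int_0^t{\rm e}^{Kt'}Z^{-1}\dd M,\qquad t\le\zeta_n.
\]
The supremum of the last integral is bounded in $L^2(\Omega)$, uniformly in $n$, while $Y(0)\to\infty$ in probability. Thus $\inf_{t\le\zeta_n}Y(t)\to\infty$, and $\sup_{t\le\zeta_n}\|w\|_{H^\sigma}\to0$, in probability.

\textbf{Step 2: Convergence in $X$.} For every $J$,
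\[
\|w\|_X\le C(J)\|w\|_{H^\sigma}+\TT_J(u_n)+\TT_J(v_n).
\]
By \eqref{tailbound}, the conditional Markov inequality and \eqref{tail},
\[
\limsup_{n\to\infty}\p\Big\{\sup_{t\le\zeta_n}\TT_J(u_n(t))>\e\Big\}\le\E\min\big\{1,\ 4{\rm e}^{(r+r^2)KT}\e^{-r}\TT_J(u_0)^r\big\},
\]
with $K$ from Proposition \ref{Penv}. The same bound holds for $v_n$. Its right-hand side tends to zero as $J\to\infty$. Together with Step 1, this proves the claim.
\end{proof}

\section{Proof for Theorem \ref{T1}}\label{S3}

\subsection{Proof for \ref{T1a}: Existence and uniqueness}
Let $(u,\tau)$ and $(v,\tau')$ be solutions with the same datum. Apply Proposition \ref{Pstab} to the constant sequences $u_n=u$ and $v_n=v$, with $\nu_n=\nu_n'=\infty$ and the stopping time $N\wedge\tau\wedge\tau'\wedge\tau_N[u]\wedge\tau_N[v]$. Letting $N\to\infty$, we find that $u=v$ up to time $\tau\wedge\tau'$. A solution is bounded on bounded time intervals, so it cannot reach the blow-up time of a maximal solution. This proves the uniqueness statement.

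For existence, let $u^\nu$ be the maximal solution to \eqref{trunc} with datum $\Pi_\nu u_0$, $\nu\in\N$. By Proposition \ref{Pstab}, for each $N$,
\[
\sup\big\{\|u^\nu(t)-u^{\nu'}(t)\|_X:\ t\le N\wedge\tau_N[u^\nu]\wedge\tau_N[u^{\nu'}]\big\}\to0
\]
in probability as $\nu,\nu'\to\infty$. By the Borel--Cantelli lemma there is a subsequence $u_n:=u^{\nu_n}$ with the following property. Almost surely there is $n_0>\|u_0\|_X+2$ such that
\begin{equation}\label{fast}
\|u_{n+1}(t)-u_n(t)\|_X\le2^{-n}\quad\text{for }t\le n\wedge\tau_n[u_n]\wedge\tau_n[u_{n+1}],\ n\ge n_0.
\end{equation}

Put $\theta_n:=n\wedge\tau_{n-2}[u_n]$ and let $n\ge n_0$. Then $\theta_n>0$. On $[0,\theta_n\wedge\tau_n[u_{n+1}]]$ we have $\|u_{n+1}\|_X\le n-2+2^{-n}<n-1$. It follows that $\tau_n[u_{n+1}]\ge\tau_{n-1}[u_{n+1}]>\theta_n$. Therefore $\theta_{n+1}>\theta_n$, and the bound \eqref{fast} holds on all of $[0,\theta_n]$.

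Hence $\tau^*:=\lim_n\theta_n$ is a positive stopping time, and $u_n$ converges in $X$, uniformly on compact subsets of $[0,\tau^*)$. The limit $u$ is continuous and adapted, and $\|u-u_n\|_X\le1$ on $[0,\theta_n]$ for $n\ge n_0$. If $\tau^*<\infty$, then $\theta_n<n$ for large $n$, so $\|u(\theta_n)\|_X\ge n-3$. Thus $u$ is unbounded near $\tau^*$.

It remains to check the equation. Fix $N,T$, and put $\zeta:=T\wedge\tau_N[u]<\tau^*$ and $\zeta_n:=\zeta\wedge\tau_{N+1}[u_n]$. Almost surely $\zeta_n=\zeta$ for large $n$. By \ref{A2}, \eqref{basic} and the continuity of $\B:X\to H^\sigma$,
\[
\int_0^{\zeta_n}\Big(\|\Pi_{\nu_n}\B(u_n)-\B(u)\|_{H^\sigma}+\|\Pi_{\nu_n}h(t,u_n)-h(t,u)\|_{\LL_2(H^\sigma)}^2\Big)\dd t\to0
\]
almost surely. So the stochastic integrals converge in probability, and we may pass to the limit in \eqref{trunc}. Thus $(u,\tau^*)$ is a maximal solution.

\subsection{Proof for \ref{T1b}: Lifespan and blow-up criterion}
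Let $N:={\rm e}^2C_0(1+M)$ and apply Proposition \ref{Penv} to $(u,\tau_N[u])$. The numbers $\pi_j:=c_j(u_0)^r/\TT_0(u_0)^r$ are $\F_0$-measurable and sum to $1$. On the event in \eqref{life}, the bounds \eqref{tail} and \eqref{envbound} give ${\rm e}^{2r}\le\sum_j\pi_jG_j(t)^r$. By Jensen's inequality, ${\rm e}^{2p}\le\sum_j\pi_jG_j(t)^p$ for all $p\ge r$. So this event has probability at most $4\exp(-2p+2p^2Kt)$.

If $1/(2Kt)\ge r$, we choose $p=1/(2Kt)$ and obtain the bound $4{\rm e}^{-1/(2Kt)}$. Otherwise ${\rm e}^r{\rm e}^{-1/(2Kt)}\ge1$. This proves \eqref{life}.

Now assume Hypothesis \ref{HB}, and let $\zeta_L:=\inf\{t<\tau^*:\|u(t)\|_{\Wlip}\ge L\}$. We claim that
\begin{equation}\label{bu}
\E\Big[\sup_{t\le T\wedge\zeta_L\wedge\tau_N[u]}\|u(t)\|_X^r\,\Big|\,\F_0\Big]\le C(L,T)(1+\|u_0\|_X)^r,
\end{equation}
with a constant independent of $N$. Under \ref{B1}, this follows from Lemma \ref{Lito} with $\omega\equiv1$ and from Lemma \ref{Lgron} with $Z=1+\|u\|_{H^s}^2$. Under \ref{B2}, the bound \eqref{hblock} holds with $g(C\|u\|_{\Wlip})$ in place of $g(\|u\|_X)$. Then, up to time $\zeta_L$, the constant $K$ of Proposition \ref{Penv} depends only on $L$, and \eqref{bu} follows from \eqref{tailbound} with $J=0$.

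On $\{\tau^*\le T,\ \zeta_L=\infty\}$ the supremum in \eqref{bu} is at least $N$, for every $N$. So this event has probability zero. Letting $T,L\to\infty$ gives the blow-up criterion.

\subsection{Proof for \ref{T1c}: Continuous dependence}
We may assume $\e\le1$. Given $\eta>0$, choose $N$ so large that
\[
E:=\Big\{\tau\le N,\ \sup_{t\le\tau}\|u(t)\|_X\le N-2\Big\}
\]
has probability at least $1-\eta$. Let $\zeta_n:=N\wedge\tau_N[u]\wedge\tau_N[u_n]$ and $E_n:=\{\sup_{t\le\zeta_n}\|u_n-u\|_X\le\e\}$. By Proposition \ref{Pstab}, $\p(E_n)\to1$.

On $E\cap E_n$ we have $\|u_n\|_X\le N-1$ on $[0,\tau\wedge\zeta_n]$, so $\tau_N[u_n]>\tau\wedge\zeta_n$. Since $N\wedge\tau_N[u]\ge\tau$ on $E$, this forces $\zeta_n\ge\tau$ and $\tau_n^*>\tau$. Hence $E\cap E_n$ is contained in the event in \eqref{cont}. As $\eta$ is arbitrary, \eqref{cont} follows.

For \eqref{contp}, put
\[
\xi_n:=\tau\wedge\inf\{t<\tau^*\wedge\tau_n^*:\ \|u_n(t)-u(t)\|_X\ge1+\|u_{0,n}-u_0\|_X\}.
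\]
Then $\xi_n>0$, and $\xi_n<\tau_n^*$ because $u$ is bounded on $[0,\tau]$. By \eqref{cont}, $\p\{\xi_n=\tau\}\to1$ and $\sup_{t\le\xi_n}\|u_n-u\|_X\to0$ in probability. This supremum is at most $1+\|u_{0,n}-u_0\|_X$, so its $p$-th powers are uniformly integrable for large $n$. This gives \eqref{contp}. \qed

\begin{Remark}\label{Rexit}
Let $\tau^R:=\inf\{t:\|u(t)\|_X>R\}$, and define $\tau_n^R$ in the same way from $u_n$. Apply \eqref{cont} with $\tau=T\wedge\tau^{R+\e}$ and accuracy $\e/2$. With probability tending to one,
\[
T\wedge\tau^{R-\e}\le T\wedge\tau_n^R\le T\wedge\tau^{R+\e}.
\]
Hence $\tau_n^R\to\tau^R$ in probability, as random variables in $[0,\infty]$, whenever $R$ is a continuity point of the monotone function $R\mapsto\E\,{\rm e}^{-\tau^R}$.
\end{Remark}

\section{Instability}\label{S4}

\subsection{Transport of dyadic blocks}
Assume Hypothesis \ref{HA}, and let $(u,\tau)$ be an $N$-bounded solution to \eqref{eq} with $\tau\le1$. Its characteristics are defined by
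\[
\partial_ty(t,x)=u^k(t,y(t,x)),\qquad y(0,x)=x,\qquad t\le\tau.
\]
They are adapted, and each $y(t,\cdot)$ is a diffeomorphism of $\R$ with
\begin{equation}\label{flow}
|y(t,x)-x|\le C_Nt,\qquad{\rm e}^{-C_Nt}\le y_x(t,x)\le{\rm e}^{C_Nt}.
\end{equation}

\begin{Lemma}\label{Ltrans}
For $0\le t\le1$ and $j\ge0$,
\begin{gather}
\E\sup_{t'\le t\wedge\tau}\|u(t')-u_0\|_{L^\infty}^4\le C_Nt,\label{tr1}\\
\E\big\|(\Delta_ju)(t\wedge\tau,y(t\wedge\tau,\cdot))-\Delta_ju_0\big\|_{L^2}^2\le C_N\,t\,2^{-2js}\,\E\big[{\bf1}_{\{\tau>0\}}c_j(u_0)^2\big].\label{tr2}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{basic} and Doob's inequality, $\E\sup_{t'\le t\wedge\tau}\|u(t')-u_0\|_{L^2}^2\le C_Nt$. Then \eqref{tr1} follows from $\|w\|_{L^\infty}^4\le\|w\|_{L^2}^2\|w_x\|_{L^2}^2$.

Let $K_j$ be the kernel of $\Delta_j$ and fix $x$. The value $(\Delta_ju)(t,y(t,x))$ is the $L^2$ inner product of $u(t)$ with $K_j(y(t,x)-\cdot)$, which is an adapted $C^1$ path in $L^2$. It\^o's product rule gives
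\begin{equation}\label{char}
{\rm d}\big[(\Delta_ju)(t,y)\big]=-R_j(u)(y)\dd t+(\Delta_jh(t,u))(y)\dd\W,
\end{equation}
where $R_j(u)=\Delta_j\B(u)-u^k\partial_x\Delta_ju$. Use the It\^o isometry for each $x$, integrate in $x$, and change variables by \eqref{flow}. With Lemma \ref{Lblock}, the left-hand side of \eqref{tr2} is at most
\[
C_N\,\E\int_0^{t\wedge\tau}\Big(\|R_j(u)\|_{L^2}^2+\|\Delta_jh(t',u)\|_{\LL_2(L^2)}^2\Big)\dd t'\le C_N2^{-2js}\,\E\int_0^{t\wedge\tau}c_j(u)^2\dd t'.
\]
Now apply \eqref{envbound} with $p=2$.
\end{proof}

Fix a real even Schwartz function $\varphi$ with $\|\varphi\|_{L^2}=1$ such that $\widehat\varphi\ge0$ is supported in $\{3/4\le|\xi|\le1\}$. Then $\varphi(0)>0$. For $j\ge1$ put $\varphi_j(x):=2^{j(1/2-s)}\varphi(2^jx)$. We have
\[
\Delta_j\varphi_j=\varphi_j,\qquad\Delta_l\varphi_j=0\ \ (l\ne j),\qquad\|\varphi_j\|_X=2^{js}\|\varphi_j\|_{L^2}=1.
\]
Fix $R_0$ with $\|\varphi\|_{L^2(\{|x|>R_0\})}\le1/10$. Fix also a real Schwartz function $\psi$ with $\psi(0)=1$ and $\operatorname{supp}\widehat\psi\subset[-1,1]$.

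\begin{Lemma}\label{Lsep}
Let $y,z$ be diffeomorphisms of $\R$ with derivatives in $[1/2,2]$, and suppose that $|y(0)-z(0)|>4R_02^{-j}$. Let $\lambda>0$ and $q_1,q_2\in L^2$ satisfy
\[
\|q_1\circ y-\lambda\varphi_j\|_{L^2}\le\tfrac1{10}\lambda2^{-js},\qquad\|q_2\circ z-\lambda\varphi_j\|_{L^2}\le\tfrac1{10}\lambda2^{-js}.
\]
Then $\|q_1-q_2\|_{L^2}\ge\frac14\lambda2^{-js}$.
\end{Lemma}

\begin{proof}
Let $I:=[-R_02^{-j},R_02^{-j}]$. The intervals $y(I)$ and $z(I)$ are disjoint. Changing variables, we get
\[
\|q_1\|_{L^2(y(I))}\ge\tfrac1{\sqrt2}\cdot\tfrac8{10}\lambda2^{-js},\qquad\|q_2\|_{L^2(y(I))}\le\|q_2\|_{L^2(z(\R\setminus I))}\le\sqrt2\cdot\tfrac2{10}\lambda2^{-js}.
\]
The difference of the two constants is $\sqrt2/5>1/4$.
\end{proof}

\subsection{Proof for \ref{T2a} in Theorem \ref{T2}}
Let $\lambda:=\rho/2$. Take $\e>0$ such that $\e\|\psi\|_X\le\rho/2$ and
\[
d:=(u_0(0)+\e)^k-u_0(0)^k\ne0\quad\text{almost surely}.
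\]
Here $u_0(0)$ is the value at $x=0$. The last condition excludes at most countably many $\e$, because $d=0$ implies $u_0(0)=-\e/2$.

Let $U_j$ and $\widetilde U_j$ be the maximal solutions with data $u_0+\lambda\varphi_j$ and $u_0+\lambda\varphi_j+\e\psi$. Let $y_j$ and $z_j$ be their characteristics, and put $T_j:=2^{-j/2}$. Fix $M$, let $N$ correspond to $M+\rho$ in \eqref{life}, and put $\zeta_j:=1\wedge\tau_N[U_j]\wedge\tau_N[\widetilde U_j]$. In the next two paragraphs, limits are taken as $j\to\infty$, in probability on the event $\{\|u_0\|_X\le M\}$.

By \eqref{life}, $\zeta_j>T_j$ with probability tending to one on this event. By \eqref{tr1} and \eqref{flow},
\[
\sup_{t\le T_j}|U_j(t,y_j(t,0))-u_0(0)|\le\sup_{t\le T_j}\|U_j(t)-U_j(0)\|_{L^\infty}+\lambda\|\varphi_j\|_{L^\infty}+C_NT_j\to0.
\]
In the same way $\widetilde U_j(t,z_j(t,0))\to u_0(0)+\e$, uniformly for $t\le T_j$. Integrating the equations of the characteristics, we obtain $(z_j(T_j,0)-y_j(T_j,0))/T_j\to d$. Therefore
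\[
2^j|z_j(T_j,0)-y_j(T_j,0)|\to\infty.
\]

For $j\ge1$, the $j$-th block of both data is $\Delta_ju_0+\lambda\varphi_j$. We have $a_j(u_0)\to0$, and the envelopes of both data are at most $C_N$ on $\{\zeta_j>0\}$. So \eqref{tr2} gives
\[
2^{js}\big\|(\Delta_jU_j)(T_j,y_j(T_j,\cdot))-\lambda\varphi_j\big\|_{L^2}\to0,
\]
and the same holds for $\widetilde U_j$ and $z_j$. By \eqref{flow}, the derivatives of $y_j(T_j,\cdot)$ and $z_j(T_j,\cdot)$ lie in $[1/2,2]$ for large $j$. Thus Lemma \ref{Lsep} applies with probability tending to one, and it yields
\[
\|U_j(T_j)-\widetilde U_j(T_j)\|_X\ge a_j\big(U_j(T_j)-\widetilde U_j(T_j)\big)\ge\lambda/4=\rho/8.
\]

Since $M$ is arbitrary, the probability that both solutions exist at time $T_j$ and satisfy this inequality tends to one, for each admissible $\e$. Choose admissible $\e_n\to0$, and then $j_n\ge n$ for which this probability exceeds $1-1/n$. The choice $\phi_n=\lambda\varphi_{j_n}$, $\tilde\phi_n=\phi_n+\e_n\psi$ and $t_n=T_{j_n}$ proves the assertion. \qed

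\subsection{Proof for \ref{T2b} in Theorem \ref{T2}}
Let $\kappa_m:=\kappa(\cdot-m)$. We have $\sum_m\|\kappa_mu\|_{H^\theta}^2\le C_\theta\|u\|_{H^\theta}^2$ for integers $\theta\ge0$ by the Leibniz rule, and for all $\theta\ge0$ by interpolation. Since $h$ is linear, Hypothesis \ref{HA} holds.

\textbf{Step 1: Small data become large with positive probability.} Let $\e>0$, $T\in(0,1]$ and $N>0$, and let $u$ be the solution with datum $\e\psi$. We claim that $\p\{\tau_N[u]\le T\}>0$.

Suppose not. Then $(u,T)$ is an $N$-bounded solution. Put $V(t):=u(t,y(t,0))$, and sum \eqref{char} over $0\le j\le J$. As $J\to\infty$, the drift $u^k\partial_xS_Ju-S_J\B(u)$ converges to $-F(u)$ in $L^\infty$, and $S_Jh(u)\to h(u)$ in $\LL_2(H^1)$. Both convergences are bounded. Hence
\[
{\rm d}V=-F(u)(y)\dd t+V\sum_m\kappa_m(y)\dd W_m,\qquad V(0)=\e.
\]
Here $|V|+|F(u)|\le C_N$ and ${\rm d}\langle V\rangle=V^2\dd t$. For even $p$ let $m_p(t):=(\E V(t)^p)^{1/p}$. By It\^o's formula and H\"older's inequality,
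\[
m_p'\ge\tfrac{p-1}{2}m_p-C_N
\]
as long as $m_p>0$. If $(p-1)\e\ge4C_N$, it follows that $m_p(T)\ge\e\,{\rm e}^{(p-1)T/4}$. For large $p$ this contradicts $|V|\le C_N$.

\textbf{Step 2: Some translate becomes large almost surely.} Let $E_m$ be the event that the solution with datum $\e\psi(\cdot-m)$ has $\tau_N\le T$. Theorem \ref{T1}, applied in the filtration generated by $\W$, and uniqueness show that $E_0$ is determined by the sequence $(W_l)_{l\in\Z}$. The equation and the norm of $X$ are invariant under an integer translation of $x$ combined with the corresponding shift of this sequence. So $E_m$ is the $m$-th shift of $E_0$, up to a null set. The shift of an i.i.d.\ sequence is ergodic, and $\p(E_0)>0$ by Step 1. Hence $\p(\bigcup_{m\ge0}E_m)=1$.

For each $i\ge1$ take $\e=T=1/i$ and $N=i$, and choose $n_i$ with $\p(\bigcup_{0\le m\le n_i}E_m)\ge1-2^{-i}$. List the functions $i^{-1}\psi(\cdot-m)$, $0\le m\le n_i$, in order of increasing $i$. This sequence tends to zero in $X$. By the Borel--Cantelli lemma, almost surely, for every large $i$ one of the solutions in the $i$-th group reaches norm $i$ by time $1/i$. \qed

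\section{Noise destroys uniqueness}\label{S5}

In this section we prove Theorem \ref{T3}. The idea is to design a noise that vanishes along a deterministic solution and is linear along a second solution.

\subsection{A rough deterministic solution}
Let $v_0:=\sum_{j\ge1}j^{-2}\varphi_j$. Then $v_0\in X$ and $v_0(0)>0$, and $c_j(v_0)\lesssim j^{-2}$ for $j\ge1$. Theorem \ref{T1} with $h=0$ gives a deterministic solution $v\in C([0,T_0];X)\cap C^1([0,T_0];L^2)$ for some $T_0\in(0,1]$. Let $y$ be its characteristics, and put $b_0:=v_0(0)^k/2$. By \eqref{flow} and \eqref{tr2}, we can decrease $T_0$ so that, for all $t\le T_0$ and all $j\ge1$,
\[
\tfrac12\le y_x\le2,\qquad\partial_ty(t,0)\ge b_0,\qquad\big\|(\Delta_jv)(t,y(t,\cdot))-j^{-2}\varphi_j\big\|_{L^2}\le\tfrac1{40}j^{-2}2^{-js}.
\]
For $w\in L^2$ define
\[
\|w\|_*:=\sup_{j\ge0}2^{j(s-1)+j^{3/4}}\|\Delta_jw\|_{L^2}\in[0,\infty].
\]
Then $\|w\|_*\le C_\theta\|w\|_{H^\theta}$ for every $\theta>s-1$.

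Let $t,A\in[0,T_0]$ and $|\mu-1|\le1/20$. We apply Lemma \ref{Lsep} with $\lambda=j^{-2}$, $q_1=\mu\Delta_jv(A)$ and $q_2=\Delta_jv(t)$, and with the diffeomorphisms $y(A,\cdot)$ and $y(t,\cdot)$. This gives
\begin{equation}\label{lower}
\|\mu v(A)-v(t)\|_*\ge\tfrac14j^{-2}2^{-j+j^{3/4}}\qquad\text{whenever}\quad2^j|A-t|>4R_0/b_0.
\end{equation}

\subsection{The noise}
Put $\e_n:=2^{-n^{3/2}}$ and $I_n:=[2^{-n},2^{-n}+4^{-n}]$. Choose $n_1\ge2$ with $I_{n_1}\subset[0,T_0]$, and let
\[
\gamma:=\sum_{n\ge n_1}2^n\e_n{\bf1}_{I_n}.
\]
The intervals are disjoint, $0\le\gamma\le1$, and $\int_{I_n}\gamma^2\dd t=\e_n^2$. Define
\[
h(t,u):=\min\{\gamma(t),\|u-v(t)\|_*\}\,u\quad\text{for }t\le T_0,\qquad h(t,u):=0\quad\text{for }t>T_0.
\]
The scalar factor lies in $[0,1]$ and is $1$-Lipschitz with respect to $\|\cdot\|_*$. So \eqref{nu1} and \eqref{nu2} hold. Since $h(t,v(t))=0$, the pair $(v,T_0)$ is a local solution to \eqref{eq}.

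\subsection{The second solution}
Let
\[
M(t):=\int_0^t\gamma\dd W,\qquad\mu:={\rm e}^{M-\langle M\rangle/2},\qquad A(t):=\int_0^t\mu^k\dd t'.
\]
Put $\tau':=T_0\wedge\inf\{t:A(t)\ge T_0\}$ and $u(t):=\mu(t)v(A(t))$ for $t\le\tau'$. This is the usual exponential transformation for linear noise (cf.\ \cite{GV,T18}), combined with a time change. Since $\B$ is homogeneous of degree $k+1$, It\^o's product rule gives
\begin{equation}\label{linear}
{\rm d}u+\B(u)\dd t=\gamma(t)u\dd W,\qquad u(0)=v_0.
\end{equation}
We claim that, almost surely, for all large $n$,
\begin{equation}\label{claim}
\|u(t)-v(t)\|_*\ge\gamma(t)\qquad\text{for all }t\in I_n.
\end{equation}

The variable
\[
\Gamma_n:=\int_0^{2^{-n}}M(t)\dd t=\int_0^{2^{-n}}(2^{-n}-t)\gamma(t)\dd W
\]
is a centered Gaussian. Its standard deviation is at least $2^{-n-2}\e_{n+1}$, because $2^{-n}-t\ge2^{-n-2}$ on $I_{n+1}$. Hence $\p\{|\Gamma_n|\le n^{-2}2^{-n}\e_{n+1}\}\lesssim n^{-2}$. Next, $\langle M\rangle(\max I_n)=\sum_{m\ge n}\e_m^2\le2\e_n^2$, so Doob's inequality gives
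\[
\p\Big\{\sup_{t\le\max I_n}|M(t)|>n\e_n\Big\}\le2n^{-2}.
\]
By the Borel--Cantelli lemma, almost surely neither event occurs for large $n$.

For such $n$ we have $|\mu^k-1-kM|\le Cn^2\e_n^2$ on $[0,\max I_n]$. Also $\e_{n+1}\ge2^{-2\sqrt n}\e_n$ for $n\ge2$. Thus, for $t\in I_n$ and $n$ large,
\[
|A(t)-t|\ge k|\Gamma_n|-k4^{-n}n\e_n-Cn^2\e_n^2\ge\e_n\big(n^{-2}2^{-n-2\sqrt n}-kn4^{-n}-Cn^2\e_n\big)\ge4^{-n}\e_n.
\]
Take $j:=\lceil n^{3/2}\rceil+3n$. Then $2^j|A(t)-t|\ge2^n$. For large $n$ we also have $I_n\subset[0,\tau')$ and $|\mu-1|\le1/20$ on $I_n$. So \eqref{lower} applies. Since $2^{-j}\ge\frac128^{-n}\e_n$ and $j^{3/4}\ge n^{9/8}$, it gives
\[
\|u(t)-v(t)\|_*\ge\tfrac18j^{-2}8^{-n}2^{n^{9/8}}\e_n\ge2^n\e_n=\gamma(t)
\]
for $t\in I_n$ and $n$ large. This proves \eqref{claim}.

Finally, let
\[
\tau:=\tau'\wedge\inf\{t<\tau':\ \|u(t)-v(t)\|_*<\gamma(t)\}.
\]
This is the d\'ebut of a progressive set, hence a stopping time. It is almost surely positive, by \eqref{claim} and because $\gamma$ vanishes outside the intervals $I_n$. For $t<\tau$ we have $h(t,u(t))=\gamma(t)u(t)$. By \eqref{linear}, $(u,\tau)$ is a local solution to \eqref{eq} with datum $v_0$. By \eqref{claim}, it differs from $v$ on $I_n$ for all large $n$. \qed

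\section{Noise prevents blow-up}\label{S6}

In this section we prove Theorem \ref{T4}.

\subsection{The noise is admissible}
The operators $S_j$ are uniformly bounded on $\Wlip$, and $S_ju\to u$ in $\Wlip$ for $u\in H^s$. Therefore
\[
\max\{1,\|u\|_{\Wlip}\}\le\beta(u)\le C(1+\|u\|_{\Wlip}).
\]
Let $\|u\|_{H^s}\le N$. Then $\|u-S_ju\|_{\Wlip}\le C_N2^{-j(s-3/2)}$, which is at most $1/(4j)$ for all $j\ge J$, where $J=J(N)$. For $j\ge2J$ it follows that
\[
\|S_ju\|_{\Wlip}+\frac1j\le\|u\|_{\Wlip}+\frac5{8J}<\|u\|_{\Wlip}+\frac3{4J}\le\|S_Ju\|_{\Wlip}+\frac1J.
\]
So on this ball the supremum defining $\beta$ can be restricted to $j\le2J$. Bernstein's inequality then gives $|\beta(u)-\beta(v)|\le C_N\|u-v\|_{L^2}$ for $\|u\|_{H^s},\|v\|_{H^s}\le N$. Hence Hypothesis \ref{HA} holds with $\sigma=1/2$ and any $s_1>s$.

\subsection{Global existence}
Write $\beta=\beta(u(t))$ and $Z:=\|u\|_{H^s}^2$. By Lemma \ref{Lito} with $\omega\equiv1$, up to each time $\tau_N[u]$,
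\[
{\rm d}Z=(\alpha+\beta^{2\vartheta})Z\dd t+2\beta^\vartheta Z\dd W,\qquad|\alpha|\le C\beta^k.
\]
Since $2\vartheta>k$, we have $\alpha\le C'+\frac12\beta^{2\vartheta}$. Put $M:=2\int_0^{\cdot\wedge\tau_N[u]}\beta^\vartheta\dd W$. Solving the linear equation for $Z$, we obtain for $t\le\tau_N[u]$
\[
Z(t)=Z(0)\exp\Big(\int_0^t(\alpha-\beta^{2\vartheta})\dd t'+M(t)\Big)\le Z(0)\exp\Big(C't+M(t)-\tfrac18\langle M\rangle(t)\Big).
\]
The process $\exp(M/4-\langle M\rangle/32)$ is a positive supermartingale. So $\p\{\sup(M-\frac18\langle M\rangle)\ge a\}\le{\rm e}^{-a/4}$, and
\[
\p\{\tau_N[u]\le T\}\le\p\{Z(0){\rm e}^{C'T+a}\ge N^2\}+{\rm e}^{-a/4}.
\]
Letting $N\to\infty$ and then $a\to\infty$ gives $\p\{\tau^*\le T\}=0$ for every $T$. The last assertion of the theorem is \eqref{cont} with $\tau=T$. \qed

\appendix
\section{Auxiliary results}\label{App}

We use Bernstein's inequalities and the product estimate
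\[
\|q_1q_2\|_{H^\theta}\lesssim\|q_1\|_{L^\infty}\|q_2\|_{H^\theta}+\|q_2\|_{L^\infty}\|q_1\|_{H^\theta},\qquad\theta>0;
\]
see \cite[Chapter 2]{BCD}. Let $\widetilde\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. Given $j$ and a function $P$, write $P=P^\flat+P^\sharp$ with $P^\flat:=S_{j-4}P$. By the location of the Fourier supports, the commutators $[\Delta_j,P^\flat]$ and $[\partial_x\Delta_j,P^\flat]$ are unchanged when composed on the right with $\widetilde\Delta_j$. Writing them as integral operators and using $|P^\flat(x)-P^\flat(x')|\lesssim\|P_x\|_{L^\infty}|x-x'|$, we get
\begin{equation}\label{comm}
2^j\|[\Delta_j,P^\flat]w\|_{L^2}+\|[\partial_x\Delta_j,P^\flat]w\|_{L^2}\lesssim\|P_x\|_{L^\infty}\|\widetilde\Delta_jw\|_{L^2}.
\end{equation}

\begin{Lemma}\label{Lblock}
Let Hypothesis {\rm\ref{HA}} hold, and let $[u]_j$ be as in \eqref{env}. For $u\in X$ and $j\ge0$, the remainder $R_j(u):=\Delta_j\B(u)-u^k\partial_x\Delta_ju$ and the noise satisfy
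\begin{align}
2^{js}\|R_j(u)\|_{L^2}&\lesssim\|u\|_{\Wlip}^k[u]_j,\label{Rblock}\\
2^{js}\|\Delta_jh(t,u)\|_{\LL_2(L^2)}&\lesssim g(\|u\|_X)\big([u]_j+2^{-2\delta j}\big).\label{hblock}
\end{align}
Under \ref{B2}, the factor $g(\|u\|_X)$ can be replaced by $g(C\|u\|_{\Wlip})$.
\end{Lemma}

\begin{proof}
For $\theta\in\{s-1,s\}$ let $[q]_{\theta,j}:=\sum_l2^{-2\delta|j-l|}2^{l\theta}\|\Delta_lq\|_{L^2}$. Note that $\theta\ge1/2>2\delta$. In the decomposition
\[
q_1q_2=\sum_m(S_mq_1\,\Delta_mq_2+\Delta_mq_1\,S_{m-1}q_2),
\]
the $m$-th term has spectrum in $\{|\xi|\le3\cdot2^m\}$. Hence
\[
\|\Delta_l(q_1q_2)\|_{L^2}\lesssim\sum_{m\ge l-2}\big(\|q_1\|_{L^\infty}\|\Delta_mq_2\|_{L^2}+\|q_2\|_{L^\infty}\|\Delta_mq_1\|_{L^2}\big).
\]
Since $\sum_{l\le m+2}2^{-2\delta|j-l|}2^{(l-m)\theta}\lesssim2^{-2\delta|j-m|}$, this gives
\[
[q_1q_2]_{\theta,j}\lesssim\|q_1\|_{L^\infty}[q_2]_{\theta,j}+\|q_2\|_{L^\infty}[q_1]_{\theta,j}.
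\]
Put $L:=\|u\|_{\Wlip}$. By induction, $[u^k]_j\lesssim L^{k-1}[u]_j$, and $[Q]_{s-1,j}\lesssim L^k[u]_j$ for every monomial $Q$ of degree $k+1$ in $u$ and $u_x$. The function $F(u)$ is obtained from such monomials by multipliers of order at most $-1$. So $2^{js}\|\Delta_jF(u)\|_{L^2}\lesssim L^k[u]_j$.

We have $R_j(u)=\Delta_jF(u)+[\Delta_j,P]u_x$ with $P=u^k$. By \eqref{comm},
\[
2^{js}\|[\Delta_j,P^\flat]u_x\|_{L^2}\lesssim L^k2^{js}\|\widetilde\Delta_ju\|_{L^2}\lesssim L^k[u]_j.
\]
Estimating the two terms of the other commutator separately,
\[
2^{js}\|[\Delta_j,P^\sharp]u_x\|_{L^2}\lesssim L\,2^{js}\sum_{m\ge j-3}\|\Delta_mP\|_{L^2}\lesssim L[P]_j\lesssim L^k[u]_j.
\]
This proves \eqref{Rblock}.

For \eqref{hblock}, write $h(t,u)=\big(h(t,u)-h(t,S_ju)\big)+h(t,S_ju)$, and note that $\|S_ju\|_X\le\|u\|_X$. By \ref{A2} and \ref{A1}, with $g=g(\|u\|_X)$,
\begin{align*}
2^{js}\|\Delta_jh(t,u)\|_{\LL_2(L^2)}
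&\le g\,2^{j(s-\sigma)}\|u-S_ju\|_{H^\sigma}+g\,2^{j(s-s_1)}(1+\|S_ju\|_{H^{s_1}})\\
&\le g\Big(\sum_{l\ge j}2^{(j-l)(s-\sigma)}a_l(u)+\sum_{l\le j+1}2^{(l-j)(s_1-s)}a_l(u)+2^{-j(s_1-s)}\Big).
\end{align*}
Both $s-\sigma$ and $s_1-s$ are at least $2\delta$, which gives \eqref{hblock}. Under \ref{B2}, use $\|S_ju\|_{\Wlip}\le C\|u\|_{\Wlip}$ instead.
\end{proof}

\begin{Lemma}\label{Ldiff}
Let $\sigma\ge1/2$ and $X\hookrightarrow H^{\sigma+1}$. Let $\|u\|_X,\|v\|_X\le N$ and $w:=u-v$. For every $Z>0$ with $Z\ge\|w\|_{H^\sigma}^2$,
\[
\big|(\B(u)-\B(v),w)_{H^\sigma}\big|\le C_NZ\log({\rm e}+1/Z).
\]
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{diff}
\big|(\B(u)-\B(v),w)_{H^\sigma}\big|\le C_N\|w\|_{H^\sigma}\big(\|w\|_{H^\sigma}+\|\widehat w\|_{L^1}\big).
\end{equation}
Recall that $\|w\|_{L^\infty}\lesssim\|\widehat w\|_{L^1}$.

\emph{The transport term.} We have $u^ku_x-v^kv_x=\partial_x(Pw)$, where $P:=\frac1{k+1}\sum_{i=0}^ku^iv^{k-i}$ is bounded by $C_N$ in $H^{\sigma+1}\cap\Wlip$. Write
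\[
\partial_x\Delta_j(Pw)=P^\flat\partial_x\Delta_jw+[\partial_x\Delta_j,P^\flat]w+\partial_x\Delta_j(P^\sharp w).
\]
Integration by parts and \eqref{comm} give
\[
\big|(\partial_x\Delta_j(Pw),\Delta_jw)_{L^2}\big|\lesssim\Big(\|P_x\|_{L^\infty}\|\widetilde\Delta_jw\|_{L^2}+2^j\|w\|_{L^\infty}\sum_{m\ge j-3}\|\Delta_mP\|_{L^2}\Big)\|\Delta_jw\|_{L^2}.
\]
Multiplying by $2^{2j\sigma}$ and summing, we obtain the bound \eqref{diff} for this term.

\emph{The nonlocal term.} The difference $F(u)-F(v)$ is a linear combination of terms $\Lambda(Qw)$ and $\Lambda(Qw_x)$. Here $\Lambda$ is a multiplier of order at most $-1$, and $Q$ is a monomial of degree $k$ in $u,v,u_x,v_x$. Each $Q$ is bounded by $C_N$ in $H^\sigma\cap L^\infty$. The product estimate handles $\Lambda(Qw)$.

If $\sigma>1/2$, multiplication by $Q$ is bounded on $H^\sigma$. By duality and interpolation it is bounded on $H^{\sigma-1}$, because $|\sigma-1|\le\sigma$. So $\|\Lambda(Qw_x)\|_{H^\sigma}\le C_N\|w\|_{H^\sigma}$.

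If $\sigma=1/2$, then $(\Lambda(Qw_x),w)_{H^{1/2}}=(w_x,Qz)_{L^2}$, where $z$ is obtained from $w$ by a bounded Fourier multiplier. Thus $|\widehat z|\lesssim|\widehat w|$, and
\[
|(w_x,Qz)_{L^2}|\lesssim\|w\|_{H^{1/2}}\|Qz\|_{H^{1/2}}\le C_N\|w\|_{H^{1/2}}\big(\|w\|_{H^{1/2}}+\|\widehat w\|_{L^1}\big).
\]
This proves \eqref{diff}.

Finally, split the integral $\|\widehat w\|_{L^1}$ at $|\xi|=Z^{-1/2}$. The Cauchy--Schwarz inequality gives
\[
\|\widehat w\|_{L^1}\lesssim\|w\|_{H^{1/2}}\sqrt{\log({\rm e}+1/Z)}+Z^{1/2}\|w\|_{H^{3/2}}\le C_NZ^{1/2}\log({\rm e}+1/Z).
\]
Inserting this into \eqref{diff} completes the proof.
\end{proof}

\begin{Lemma}\label{Lgron}
Let $Z$ be a positive continuous process with ${\rm d}Z=b\dd t+{\rm d}M$, where $M$ is a continuous local martingale, $b\le KZ$ and ${\rm d}\langle M\rangle\le KZ^2\dd t$. For each $t>0$ there is a random variable $G$ with
\[
\sup_{t'\le t}Z(t')\le Z(0)G,\qquad\E[G^p\,|\,\F_0]\le4{\rm e}^{(p+p^2/2)Kt}\quad(p>0).
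\]
\end{Lemma}

\begin{proof}
Let $\widetilde M:=\int_0^\cdot Z^{-1}\dd M$, so that $\langle\widetilde M\rangle(t)\le Kt$. It\^o's formula gives ${\rm d}\log Z\le K\dd t+{\rm d}\widetilde M$. So we can take $G:=\exp(Kt+\sup_{t'\le t}\widetilde M(t'))$. Doob's $L^2$ inequality for the submartingale ${\rm e}^{p\widetilde M/2}$ yields
\[
\E\Big[\sup_{t'\le t}{\rm e}^{p\widetilde M(t')}\,\Big|\,\F_0\Big]\le4\,\E\big[{\rm e}^{p\widetilde M(t)}\,\big|\,\F_0\big]\le4{\rm e}^{p^2Kt/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, Nonlinear interpolation and the flow map for quasilinear equations, arXiv:2410.06909.

\bibitem{AMT} D. Alonso-Or\'an, Y. Miao and H. Tang, Global existence and blow-up for a stochastic transport equation with non-local velocity, arXiv:2203.11749.

\bibitem{APT} D. Alonso-Or\'an, P. H. C. Pang and H. Tang, Damping-diffusion-noise interactions in the stochastic Camassa--Holm equation, arXiv:2410.07649.

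\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{D1} R. Danchin, A few remarks on the Camassa--Holm equation, \emph{Differential Integral Equations} 14 (2001), 953--988.

\bibitem{D2} R. Danchin, A note on well-posedness for Camassa--Holm equation, \emph{J. Differential Equations} 192 (2003), 429--444.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{FF} B. Fuchssteiner and A. S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, \emph{Phys. D} 4 (1981), 47--66.

\bibitem{GV} N. Glatt-Holtz and V. Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, \emph{Ann. Probab.} 42 (2014), 80--145.

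\bibitem{GZ} N. Glatt-Holtz and M. Ziane, Strong pathwise solutions of the stochastic Navier--Stokes system, \emph{Adv. Differential Equations} 14 (2009), 567--600.

\bibitem{Gom} A. Gomez, J. J. Lee, C. Mueller, E. Neuman and M. Salins, On uniqueness and blowup properties for a class of second order SDEs, \emph{Electron. J. Probab.} 22 (2017).

\bibitem{GLMY} Z. Guo, X. Liu, L. Molinet and Z. Yin, Ill-posedness of the Camassa--Holm and related equations in the critical space, \emph{J. Differential Equations} 266 (2019), 1698--1707.

\bibitem{HH} A. A. Himonas and C. Holliman, The Cauchy problem for a generalized Camassa--Holm equation, \emph{Adv. Differential Equations} 19 (2014), 161--200.

\bibitem{HK} A. A. Himonas and C. Kenig, Non-uniform dependence on initial data for the CH equation on the line, \emph{Differential Integral Equations} 22 (2009), 201--224.

\bibitem{IT} M. Ifrim and D. Tataru, Local well-posedness for quasilinear problems: a primer, arXiv:2008.05684.

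\bibitem{Inci} H. Inci, On the well-posedness of the Holm--Staley $b$-family of equations, \emph{J. Nonlinear Math. Phys.} 23 (2016), 213--233.

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963.

\bibitem{LiYZ} J. Li, Y. Yu and W. Zhu, Nowhere-uniform continuity of the solution map of the Camassa--Holm equation in Besov spaces, arXiv:2207.08190.

\bibitem{LYZ} W. Luo, Z. Yin and P. Zheng, Invariant measure of the Camassa--Holm equation with linear multiplicative noise, arXiv:2607.01611.

\bibitem{MRT} Y. Miao, C. Rohde and H. Tang, Well-posedness for a stochastic Camassa--Holm type equation with higher order nonlinearities, arXiv:2105.08607.

\bibitem{Nov} V. Novikov, Generalizations of the Camassa--Holm equation, \emph{J. Phys. A} 42 (2009), 342002.

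\bibitem{RT} C. Rohde and H. Tang, On a stochastic Camassa--Holm type equation with higher order nonlinearities, arXiv:2001.05754.

\bibitem{Sk} A. V. Skorohod, \emph{Random Linear Operators}, Reidel, 1984.

\bibitem{T18} H. Tang, On the pathwise solutions to the Camassa--Holm equation with multiplicative noise, \emph{SIAM J. Math. Anal.} 50 (2018), 1322--1366.

\bibitem{T23} H. Tang, On stochastic Euler--Poincar\'e equations driven by pseudo-differential/multiplicative noise, arXiv:2002.08719.

\bibitem{Tao} T. Tao, Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$, \emph{J. Hyperbolic Differ. Equ.} 1 (2004), 27--49.

\end{thebibliography}

\end{document}
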